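\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Short non-split sums of coefficients of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Templier proved that the Hecke eigenvalues $\lambda_f(n^2+d)$ of a cusp form cancel when $n$ runs over an interval of length very close to $d^{1/2}$. We obtain a power saving for intervals of length $d^{7/16+\epsilon}$, for holomorphic and Maass forms of any level. This is shorter than the length $d^{4/9}$ that corresponds to the Weyl bound for quadratic twists. For long sums and holomorphic forms with trivial Nebentypus we also lower the exponent of the error term from $3/4$ to $2/3$.
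\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
The values $n^2+d$ with $n\le N$ form a thin subset of $[d,d+N^2]$. If $N$ is smaller than $d^{1/2}$, this interval is itself short. We study how small $N$ may be if the coefficients of a cusp form are still to cancel along these values.

\subsection{Main result.}
Let $f$ be a primitive cusp form, either holomorphic or Maass, with Nebentypus $\psi$ and normalized Hecke eigenvalues $\lambda_f(n)$. Let $M$ be four times its level. We call an integer $d\ge1$ \emph{generic} if some prime not dividing $M$ divides $d$ to an odd power. All but finitely many squarefree integers are generic.

For $f$ of weight $2$, trivial Nebentypus and odd squarefree level, Templier \cite[Theorem~1]{Te} proved
\begin{equation}\label{eq:templier}
\sum_{N<n<2N}\lambda_f(n^2+d)\ll_f N^{1-\eta}
\end{equation}
for primes $d\equiv3\pmod 4$ and $d^{1/2-\eta'}\le N\le d^{1/2+\eta'}$. His constants $\eta,\eta'>0$ are small and are not computed. Our main result is the following.

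\begin{theorem}\label{th:main}
Let $d$ be generic and let $I\subset[0,N]$ be an interval of length $|I|\ge d^{7/16}$. Then
\begin{equation}\label{eq:main}
\sum_{n\in I}\lambda_f(n^2+d)\ll_{f,\epsilon}|I|^{1/2}\,d^{7/32}\Bigl(1+\frac N{\sqrt d}\Bigr)N^\epsilon .
\end{equation}
\end{theorem}

Thus there is a power saving on every subinterval of $[0,\sqrt d]$ of length at least $d^{7/16+\epsilon}$. One step of the proof, combined with a theorem of Sun \cite{Su}, also treats long sums.

\begin{theorem}\label{th:long}
Let $f$ be holomorphic with trivial Nebentypus. For all $d\ge1$, all $N\ge\sqrt d$ and all intervals $I\subset[0,N]$,
\[
\sum_{n\in I}\lambda_f(n^2+d)\ll_{f,\epsilon}\bigl(N^{2/3}+N^{39/64}d^{25/128}\bigr)N^\epsilon .
\]
\end{theorem}

\begin{corollary*}
Let $f$ be holomorphic with trivial Nebentypus. Let $0\le\eta'<\frac1{16}$ and $\eta<\min(\frac1{16}-\eta',\frac1{44})$. Then \eqref{eq:templier} holds for all generic $d$ and all $N\ge d^{1/2-\eta'}$.
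\end{corollary*}

\begin{remark}
Theorem~\ref{th:main} has a sharp cutoff for Maass forms too, and it does not assume the Ramanujan conjecture. The integers $d$ that we exclude are those at which unary theta series of level $M$ can contribute.
\end{remark}

\begin{remark}
One expects square-root cancellation as soon as $N\ge d^\epsilon$, and we are far from proving this. The exponent $7/16$ comes from the term $m^{1/2}$ in \eqref{eq:single} below, that is, from what is known about the Ramanujan conjecture at $d$ on average over a family of Maass forms.
\end{remark}

\subsection{Earlier work.}
For fixed $d$ and holomorphic $f$, Blomer \cite{Bl} obtained an asymptotic formula with error $N^{6/7+\epsilon}$. Kuan, Lowry-Duda and Walker \cite{KLW} improved this to $N^{3/4+\epsilon}$ in weight at least $3$. For trivial Nebentypus, Theorem~\ref{th:long} reaches the exponent $2/3$ that Bykovskii \cite{By} found for the divisor function.

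The strongest result uniform in $d$ that we know is due to Templier and Tsimerman \cite{TT}. They treat smooth sums of length $N\gg d^{1/2}$ for any cusp form. At $N\asymp d^{1/2}$ their error term is $N^{1/2+\epsilon}d^{\delta}$, where $\delta$ is an exponent for coefficients of half-integral weight forms. For smooth sums of that length this is better than \eqref{eq:main}. Below $d^{1/2}$ they remark only that one can reach $d^{1/2-\eta'}$ with an unspecified $\eta'$, as in \cite{Te}.

Here is a heuristic benchmark for the short range. Put $T=\sqrt d/N$. A smooth sum of length $N$ should be bounded by $(N\mathcal M)^{1/2}$, where $\mathcal M$ is the sum of the squares of the normalized $d$-th coefficients of about $T^2$ forms of half-integral weight. So one needs $\mathcal M<N$. Steiner's bound $\mathcal M\ll T^2+d^{1/2+\epsilon}$ in \cite{KLW} gives nothing. The Weyl bound, in the form of the cubic moment estimates of \cite{CI,Yo}, corresponds to $\mathcal M\ll T^2d^{1/3+\epsilon}$ and to $N>d^{4/9}$. The Lindel\"of hypothesis corresponds to $N>d^{1/3}$. These are the two exponents obtained by Humphries and Radziwi\l\l\ \cite{HR} in the parallel problem of writing $d$ as $x^2+y^2+n^2$ with $n$ small. We have $\frac7{16}<\frac49$, and our proof makes no use of $L$-functions.

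\subsection{Outline of the proof of Theorem~\ref{th:main}.}
Following Sarnak \cite{Sa} and Templier and Tsimerman \cite{TT}, we view a smooth sum as the $d$-th Fourier coefficient of the product of a cusp form and a theta function. The cusp form is chosen through its Kirillov model, as in \cite{BH}. Both factors are localized in the spirit of \cite{NV}, so that the product has small norm. Cauchy's inequality then leaves the norm of a Poincar\'e series, which is a sum of Kloosterman sums of half-integral weight with moduli $c\ll N^2$. We must save a factor $T$ in this sum.

For this we use the method of Iwaniec \cite{Iw}, extended to Maass forms by Duke \cite{Du}. By positivity one may raise the level by a prime $q\sim P$, which makes $c$ a multiple of $q$. Sali\'e's formula then gives a trilinear form in the fractions $d\bar a/b$, with $q\mid ab$. Cauchy's inequality removes the coefficients of $a$ and $b$, and the diagonal terms force $P\approx T^2$.

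Iwaniec estimates the off-diagonal terms by Weil's bound. Since both remaining variables are smooth, we can use the Kuznetsov formula and the large sieve of Deshouillers and Iwaniec \cite{DI} instead. The numerator is $4d(q_1-q_2)$. The gain comes from moving the factor $q_1-q_2$ to the side of the large sieve, and bounding the coefficient at $4d$ alone in mean square. Pascadi \cite{Pa} uses the same two spectral inequalities for Kloosterman fractions, and Grimmelt and Merikoski \cite{GM} move Hecke operators across Cauchy's inequality in a similar way. The argument works for $P\le d^{1/8}$, that is, for $T\le d^{1/16}$.

\subsection{Notation and conventions.}
We write $e(x)=e^{2\pi ix}$, and $a\sim A$ means $A<a\le2A$. Implied constants may depend on $f$ and on $\epsilon$, whose value may change from line to line. The classical Kloosterman sum satisfies $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$ and $|S(m,0;c)|\le(m,c)$. We often use
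\begin{equation}\label{eq:rankin}
\sum_{c\mid(Md)^\infty}c^{-\epsilon}\ll d^\epsilon .
\end{equation}
In particular only $O(d^\epsilon)$ integers $c\le d^{O(1)}$ divide $(Md)^\infty$. Given $P\ge1$, we let $\Q$ be the set of primes $q\sim P$ not dividing $Md$.

\subsection{Structure of the paper.}
Section~\ref{sec:frac} bounds the trilinear forms, and section~\ref{sec:sums} deduces an estimate for Kloosterman sums of half-integral weight. Section~\ref{sec:poincare}, which is independent of these estimates, relates such sums to $\lambda_f(n^2+d)$. Theorem~\ref{th:main} is proved in section~\ref{sec:proof}, and the other two statements in section~\ref{sec:long}.

\section{On sums of Kloosterman fractions.}\label{sec:frac}

\subsection{Two smooth variables.}
Fix a smooth function $F\ge0$ supported in $[\frac12,3]$, with $F\ge1$ on $[1,2]$. Let $r,s\ge1$ be coprime, let $A,B\ge\frac12$, and let $n\ne0$ be an integer. We put
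\[
E=\sum_{(ra,sb)=1}F\Bigl(\frac aA\Bigr)F\Bigl(\frac bB\Bigr)e\Bigl(\frac{n\,\overline{ra}}{sb}\Bigr),
\qquad Z=\frac{|n|}{rsAB},
\]
and we assume that $Z\gg1$.

\begin{lemma}\label{lem:weil}
We have $E\ll|n|^\epsilon\bigl(A(|n|/sB)^{1/2}+B/Z\bigr)$.
\end{lemma}

\begin{proof}
Put $g_a(x)=F(x/B)e(n/(rsax))$. By reciprocity and Poisson summation, the sum over $b$ equals
\[
\frac1{ra}\sum_{h\in\Z}\widehat g_a\Bigl(\frac h{ra}\Bigr)S(-n\bar s,h;ra).
\]
The terms with $|h|>|n|^\epsilon rAZ/B$ are negligible. The second derivative test gives $\widehat g_a\ll BZ^{-1/2}$. So by Weil's bound the terms $h\ne0$ contribute $\ll|n|^\epsilon(rAZ)^{1/2}=|n|^\epsilon(|n|/sB)^{1/2}$ for each $a$. The first derivative test gives $\widehat g_a(0)\ll B/Z$. Hence the terms $h=0$ contribute in total $\ll(B/Z)\sum_{a\asymp A}(n,a)/a\ll|n|^\epsilon B/Z$.
\end{proof}

The next lemma collects what we need from spectral theory.

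\begin{lemma}\label{lem:DI}
Let $m\ge1$, and let $(\beta_l)$ be supported on $0<|l|\le Y$. Let $\phi$ be smooth and supported on $x\asymp x_0$, with $\phi^{(j)}\ll x_0^{-j}$ for $j\le2$. Then
\begin{multline*}
\sum_l\beta_l\sum_{(b,r)=1}\frac{S(m\bar r,l;sb)}{sb\sqrt r}\,\phi\Bigl(\frac{4\pi\sqrt{m|l|}}{sb\sqrt r}\Bigr)\\
\ll\frac{(mrsY)^\epsilon}{x_0}\Bigl(1+x_0^2+\frac{(m,rs)^{1/2}m^{1/2}}{rs}\Bigr)^{1/2}\Bigl(1+x_0^2+\frac Y{rs}\Bigr)^{1/2}\|\beta\|_2 .
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that $x_0\ll\sqrt{mY}$ and that all $l$ have the same sign. Up to a factor of modulus one depending on $l$, the sums $S(m\bar r,l;sb)$ with $(b,r)=1$ are the Kloosterman sums of $\Gamma_0(rs)$ at the cusps $\infty$ and $1/s$, with modulus $sb\sqrt r$. We apply the Kuznetsov formula \cite[Theorem~1]{DI}.

The Maass forms, with spectral parameters $t_j$ and Fourier coefficients $\rho_{j,\mathfrak a}$, satisfy for $K\ge1$
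\begin{align}
\sum_{|t_j|\le K}\frac{|\rho_{j,\infty}(m)|^2}{\cosh\pi t_j}&\ll K^2+(Kmrs)^\epsilon\,\frac{(m,rs)^{1/2}m^{1/2}}{rs},\label{eq:single}\\
\sum_{|t_j|\le K}\frac1{\cosh\pi t_j}\Bigl|\sum_l\beta_l\rho_{j,1/s}(l)\Bigr|^2&\ll Y^\epsilon\Bigl(K^2+\frac Y{rs}\Bigr)\|\beta\|_2^2 .\label{eq:sieve}
\end{align}
The same bounds hold for the holomorphic and the continuous spectrum. See \cite[Lemma~2.9]{To} for \eqref{eq:single} and \cite[Theorem~2]{DI} for \eqref{eq:sieve}.

By \cite[Lemma~7.1]{DI} (see also \cite[Lemma~2.5]{To}), the Bessel transforms of $\phi$ at a real parameter $t$ are $\ll(1+|\log x_0|)/(1+x_0)$, and they are $\ll|t|^{-5/2}+x_0|t|^{-3}$ once $|t|\gg1+x_0$. At an exceptional parameter they are $\ll(1+x_0^{-1/2})/(1+x_0)$. In all cases they are therefore
\[
\ll\frac{(mY)^\epsilon}{x_0}\Bigl(1+\frac{|t|}{1+x_0}\Bigr)^{-5/2}.
\]
We split the spectrum at the points $K=2^i(1+x_0)$, $i\ge0$, and apply Cauchy's inequality with \eqref{eq:single} and \eqref{eq:sieve} to each part. The sum over $i$ converges and gives the claim.
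\end{proof}

\begin{lemma}\label{lem:spectral}
Suppose that $|n|=mk$ with $(k,mrs)=1$, and that $(n,s)=1$. Then
\[
E\ll|n|^\epsilon\Bigl\{\frac As+\bigl(|n|+AB(m,rs)^{1/2}m^{1/2}\bigr)^{1/2}\Bigl(1+\frac{sB^2}m\Bigr)^{1/2}\Bigr\}.
\]
\end{lemma}

\begin{proof}
By conjugation we may assume that $n>0$. Poisson summation in $a$ gives
\[
E=A\sum_{h\in\Z}\sum_{(b,r)=1}F\Bigl(\frac bB\Bigr)\widehat F\Bigl(\frac{hA}{sb}\Bigr)\frac{S(mk\bar r,h;sb)}{sb}.
\]
The terms $h=0$ contribute $\ll(A/s)\sum_{b\asymp B}(n,b)/b\ll n^\epsilon A/s$.

Recall the Selberg--Kuznetsov identity $S(u,v;c)=\sum_{g\mid(u,v,c)}g\,S(1,uv/g^2;c/g)$. Applying it to both sides, one checks that
\[
S(uk,h;c)=\sum_{g\mid(k,h,c)}g\,S(u,kh/g^2;c/g)\qquad\text{if }(u,k)=1 .
\]
We use this with $u=m\bar r$, choosing $\bar r$ prime to $k$. Since $(k,rs)=1$, the terms $h\ne0$ become $\sum_{g\mid k}E_g$, where $k'=k/g$, $B'=B/g$ and
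\[
E_g=A\sum_{h\ne0}\sum_{(b,r)=1}F\Bigl(\frac b{B'}\Bigr)\widehat F\Bigl(\frac{hA}{sb}\Bigr)\frac{S(m\bar r,k'h;sb)}{sb}.
\]
Up to a negligible error we may restrict to dyadic ranges $|h|\sim H\ll n^\epsilon sB'/A$.

To separate the variables put $F_\xi(v)=vF(v)F(\xi v)$. Then
\[
F\Bigl(\frac b{B'}\Bigr)\widehat F\Bigl(\frac{hA}{sb}\Bigr)=\int_{1/6}^6F_\xi\Bigl(\frac b{B'}\Bigr)e\Bigl(-\frac{\xi hA}{sB'}\Bigr)d\xi .
\]
The quantity $x=4\pi\sqrt{mk'|h|}/(sb\sqrt r)$ has size $x_0=\sqrt{mk'H}/(sB'\sqrt r)$. We insert a redundant smooth cutoff in $x/x_0$ and apply Mellin inversion to $F_\xi$. The resulting factor $b^{i\tau}$ equals $x^{-i\tau}$ times a number of modulus one that does not depend on $b$. The Mellin transform decays rapidly, so the growth in $\tau$ of the derivatives of $x^{-i\tau}$ is harmless.

Lemma~\ref{lem:DI} now applies with $l=k'h$, $Y=2k'H$ and $\|\beta\|_2\ll H^{1/2}$. We have
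\[
x_0^2\ll n^\epsilon Z,\qquad\frac Y{rs}\ll n^\epsilon Z\,\frac{sB^2}m,\qquad\frac{A\sqrt r\,H^{1/2}}{x_0}\le\frac{n^{1/2}}Z .
\]
As $Z\gg1$, we obtain
\[
E_g\ll\frac{n^{1/2+\epsilon}}Z\Bigl(Z+\frac{(m,rs)^{1/2}m^{1/2}}{rs}\Bigr)^{1/2}\Bigl(Z+Z\,\frac{sB^2}m\Bigr)^{1/2},
\]
which is the stated bound.
\end{proof}

\subsection{Trilinear forms.}
In the rest of this section and in the next one, we assume that
\begin{equation}\label{eq:PX}
1\le P\le d^{1/8},\qquad X=P^3d^{1/2}.
\end{equation}

\begin{proposition}\label{prop:tri}
Let $c_0\mid(Md)^\infty$, and let $A,B\ge\frac12$ satisfy $c_0PAB\le3X$. For coefficients $|\alpha_{a,b}|,|\gamma_q|\le1$ put
\[
\mathcal T_1=\sum_{q\in\Q}\sum_{\substack{a\sim A,\ b\sim B\\(c_0qa,b)=1}}\alpha_{a,b}\gamma_q\,e\Bigl(-\frac{4d\,\overline{c_0qa}}b\Bigr),\qquad
\mathcal T_2=\sum_{q\in\Q}\sum_{\substack{a\sim A,\ b\sim B\\(c_0a,qb)=1}}\alpha_{a,b}\gamma_q\,e\Bigl(-\frac{4d\,\overline{c_0a}}{qb}\Bigr).
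\]
Then $\mathcal T_2\ll X(c_0P)^{-1/2}d^\epsilon$. The same bound holds for $\mathcal T_1$ if $c_0B\ge P/2$.
\end{proposition}

\begin{proof}
We apply Cauchy's inequality in $(a,b)$, insert the majorant $F(a/A)F(b/B)$ and expand the square. This gives
\[
|\mathcal T_i|^2\ll AB\Bigl(PAB+\sum_{q_1\ne q_2}|E|\Bigr),
\]
where $n=4d(q_1-q_2)$, and $(r,s)$ is $(c_0q_1q_2,1)$ for $\mathcal T_1$ and $(c_0,q_1q_2)$ for $\mathcal T_2$. Since $AB\ll X/(c_0P)$, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{q_1\ne q_2}|E|\ll Xd^\epsilon=P^2\cdot Pd^{1/2+\epsilon}.
\end{equation}
By \eqref{eq:PX} we have $rsAB\ll PX\le d$, so that $Z\gg|q_1-q_2|\ge1$.

\emph{Pairs with $sB^2\le d$.} Write $|q_1-q_2|=k_0k$ with $k_0\mid(Md)^\infty$ and $(k,Md)=1$. Lemma~\ref{lem:spectral} applies with $m=4dk_0$. We have $sB^2\le m$, $(m,rs)\le c_0$, $|n|\ll dP$ and
\[
AB(m,rs)^{1/2}m^{1/2}\ll\frac XP(dk_0)^{1/2}=P^2d\,k_0^{1/2}.
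\]
Moreover $A/s\ll X/P^2=Pd^{1/2}$. For $\mathcal T_1$ this follows from $c_0B\ge P/2$, and for $\mathcal T_2$ from $s>P^2$. Thus $E\ll Pd^{1/2+\epsilon}k_0^{1/4}$. By \eqref{eq:rankin},
\[
\sum_{q_1\ne q_2}k_0^{1/4}\ll P^2\sum_{k_0\mid(Md)^\infty}k_0^{-3/4}\ll P^2d^\epsilon ,
\]
so these pairs satisfy \eqref{eq:goal}.

\emph{Pairs with $sB^2>d$.} We use Lemma~\ref{lem:weil}. From $A\ll X/(PB)$, $B>(d/s)^{1/2}$ and $s\le4P^2$ we get
\[
A\Bigl(\frac{|n|}{sB}\Bigr)^{1/2}\ll\frac XP\,(dP)^{1/2}s^{1/4}d^{-3/4}\ll P^3d^{1/4}\le Pd^{1/2}.
\]
Finally $B/Z\ll X/(P|q_1-q_2|)$, and the sum of this over all pairs is $O(X\log2P)$.
\end{proof}

\section{On Kloosterman sums of half-integral weight.}\label{sec:sums}
For odd $n$ let $\varepsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod4$. For odd $m,n$ put $\langle m,n\rangle=(-1)^{(m-1)(n-1)/4}$, so that $\varepsilon_{mn}=\varepsilon_m\varepsilon_n\langle m,n\rangle$. For $M\mid c$ and $(n,c)=1$ define
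\[
K_n(c)=\sumstar_{\delta\bmod c}\overline{\psi(\delta)}\,\bar\varepsilon_\delta\,\langle n,\delta\rangle\leg c\delta e\Bigl(\frac{d\,\bar n\,(\delta-1)^2\,\bar\delta}c\Bigr),\qquad K(c)=K_1(c).
\]
Thus $K(c)$ is $e(-2d/c)$ times a Kloosterman sum with theta multiplier and both indices equal to $d$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:key}
Let $d$ be generic and assume \eqref{eq:PX}. Let $w\in C^2(0,\infty)$ vanish on $[3X,\infty)$ and satisfy $c^jw^{(j)}(c)\ll1$ for $j\le2$. Then
\[
\sum_{q\in\Q}\ \sum_{c\equiv0\ (Mq)}\frac{K(c)}{\sqrt c}\,w(c)\ll XP^{-1/2}d^\epsilon .
\]
\end{proposition}

\subsection{Factorization.}
Let $(m,c)=(n,cm)=1$. Quadratic reciprocity and the Chinese remainder theorem give
\begin{equation}\label{eq:mult}
K_n(cm)=K_{nm}(c)\sumstar_{\delta\bmod m}\leg\delta m e\Bigl(\frac{d\,\overline{cn}\,(\delta-1)^2\,\bar\delta}m\Bigr).
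\end{equation}
We also have the Weil bound
\begin{equation}\label{eq:Kweil}
K_n(c)\ll c^{1/2+\epsilon}(c,d)^{1/2}.
\end{equation}
Indeed, after expanding $\bar\varepsilon_\delta$ in characters modulo $4$, the sum factors over the prime powers dividing $c$. The factors at $p\nmid M$ are Kloosterman or Sali\'e sums. Those at $p\mid M$ are Kloosterman sums twisted by characters of bounded conductor, for which see \cite[Theorem~9.2]{KL}.

From now on $c_0$ denotes an integer with $M\mid c_0\mid(Md)^\infty$. Define
\[
\kappa_{c_0}(n)=\varepsilon_n\leg{dc_0}n\frac{K_n(c_0)}{\sqrt{c_0}}\quad\text{if }(n,Md)=1,
\]
and $\kappa_{c_0}(n)=0$ otherwise. This function has period $dc_0$. Let $\m(c_0)$ be its mean value.

\begin{lemma}\label{lem:factor}
\textup{(i)} If $(n,Md)=1$, then
\[
\frac{K(c_0n)}{\sqrt{c_0n}}=\kappa_{c_0}(n)\sum_{\substack{ab=n\\(a,b)=1}}e\Bigl(-\frac{4d\,\overline{c_0a}}b\Bigr).
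\]
\textup{(ii)} We have $\kappa_{c_0}=\sum_\chi\alpha_\chi\chi$, where $\chi$ runs over the Dirichlet characters modulo $dc_0$ and $\sum_\chi|\alpha_\chi|\ll c_0^{1/2+\epsilon}$. In particular $\m(c_0)\ll c_0^{1/2+\epsilon}$.
\end{lemma}

\begin{proof}
For $(2l,n)=1$, Sali\'e's formula \cite[Lemma~12.4]{IK} gives
\[
\sumstar_{\delta\bmod n}\leg\delta n e\Bigl(\frac{l(\delta+\bar\delta-2)}n\Bigr)=\varepsilon_n\sqrt n\leg ln\sum_{v^2\equiv1\ (n)}e\Bigl(\frac{2l(v-1)}n\Bigr).
\]
The roots $v$ correspond to the coprime factorizations $n=ab$, through $v\equiv1\ (a)$ and $v\equiv-1\ (b)$. The last exponential is then $e(-4l\bar a/b)$. Taking $l=d\bar c_0$ and using \eqref{eq:mult} proves (i).

The function $n\mapsto\varepsilon_nK_n(c_0)$ is defined on $(\Z/m\Z)^\times$, where $m=\operatorname{lcm}(4,c_0/(c_0,d))$. By Parseval's identity, Cauchy's inequality and \eqref{eq:Kweil}, its multiplicative Fourier coefficients have $\ell^1$-norm $\ll m^{1/2}c_0^{1/2+\epsilon}(c_0,d)^{1/2}\ll c_0^{1+\epsilon}$. Since $n\mapsto(\frac{dc_0}n)$ is a character modulo $dc_0$, we obtain (ii).
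\end{proof}

\subsection{Vanishing of a main term.}
The next lemma is the only place where we use that $d$ is generic.

\begin{lemma}\label{lem:vanish}
If $d$ is generic, then $\sum_{c_0}\m(c_0)/c_0=0$.
\end{lemma}

\begin{proof}
The series converges absolutely by Lemma~\ref{lem:factor} and \eqref{eq:rankin}. Write $d=p^vd_1$ with $p\nmid Md_1$ and $v$ odd, and write $c_0=p^kc_1$ with $p\nmid c_1$. We show that the sum over $k\ge0$ vanishes for each $c_1$.

Considering even and odd $k$ separately, one checks that for $(n,2p)=1$
\[
\varepsilon_n\leg pn^{k+1}=\varepsilon_{p^k}\,\varepsilon_{np^k}\,\langle p,np^k\rangle\leg np^{k+1}.
\]
Together with \eqref{eq:mult} this gives $\kappa_{c_0}(n)=\beta(np^k)\sigma_k(n)$, where
\begin{align*}
\beta(n)&=\varepsilon_n\langle p,n\rangle\leg{d_1c_1}n\frac{K_n(c_1)}{\sqrt{c_1}},\\
\sigma_k(n)&=\frac{\varepsilon_{p^k}}{p^{k/2}}\leg{d_1c_1}p^k\leg np^{k+1}\sumstar_{\delta\bmod p^k}\leg\delta{p^k}e\Bigl(\frac{d\,\overline{c_1n}\,(\delta-1)^2\,\bar\delta}{p^k}\Bigr).
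\end{align*}
These functions are taken to be zero unless $(n,d_1c_1)=1$ and $p\nmid n$, respectively. The function $\beta$ does not depend on $k$ and has period prime to $p$, while the period of $\sigma_k$ is a power of $p$. So it suffices to prove that $\sum_kp^{-k}\operatorname{mean}(\sigma_k)=0$.

Give $\Z_p$ measure one and let $e_p(a/p^j)=e(a/p^j)$. The substitution $u=d_1/(c_1n\delta)$ yields
\begin{gather*}
p^{-k}\operatorname{mean}(\sigma_k)=\int_{\Z_p^\times}\leg{d_1c_1\delta}p\frac{\varepsilon_{p^k}}{p^{k/2}}\,I_k(\delta)\,d\delta,\\
I_k(\delta)=\int_{\Z_p^\times}\leg up^{k+1}e_p\bigl(u(\delta-1)^2p^{v-k}\bigr)du .
\end{gather*}
For $k=0$ both sides are zero. Let $\delta\ne1$ and put $v'=v+2v_p(\delta-1)$, which is odd. For odd $k$, the integral $I_k(\delta)$ is $1-1/p$ if $k\le v'$ and zero otherwise. For even $k$, it is the Gauss sum $\varepsilon_pp^{-1/2}$ if $k=v'+1$ and zero otherwise. Therefore
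\[
\sum_{k\ge0}\frac{\varepsilon_{p^k}}{p^{k/2}}I_k(\delta)=\varepsilon_p\bigl(p^{-1/2}-p^{-(v'+2)/2}\bigr)+\varepsilon_pp^{-(v'+2)/2}=\varepsilon_pp^{-1/2}.
\]
This does not depend on $\delta$, and $(\frac\delta p)$ integrates to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}.}
By Lemma~\ref{lem:factor}(i), the sum to be estimated is
\[
\sum_{c_0\le3X}\ \sum_{q\in\Q}\ \sum_{\substack{(a,b)=1\\q\mid ab}}\kappa_{c_0}(ab)\,e\Bigl(-\frac{4d\,\overline{c_0a}}b\Bigr)w(c_0ab).
\]

\emph{Terms with $c_0b>P$.} These include all terms with $q\mid b$. The prime $q$ divides exactly one of $a$ and $b$. We extract it and split the remaining variables into dyadic ranges $a\sim A$, $b\sim B$, with $c_0PAB\le3X$. On each range, Mellin inversion gives $w(c)=\int\widetilde w(\tau)c^{i\tau}d\tau$ with $\widetilde w(\tau)\ll(1+|\tau|)^{-2}$. After expanding $\kappa_{c_0}$ in characters we are left with forms $\mathcal T_2$, and forms $\mathcal T_1$ with $c_0B\ge P/2$. By Lemma~\ref{lem:factor}(ii) and Proposition~\ref{prop:tri}, each $c_0$ contributes
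\[
\ll c_0^{1/2}\cdot X(c_0P)^{-1/2}d^\epsilon=XP^{-1/2}d^\epsilon .
\]
There are $O(d^\epsilon)$ values of $c_0$.

\emph{Terms with $c_0b\le P$.} Here $q\mid a$, and we replace $a$ by $qa$. We may assume that $(b,Md)=1$. Burgess \cite{Bu} proved that the sum of a non-principal character modulo $m$ over an interval of length $Y\ge1$ is $O(Y^{1/2}m^{3/16+\epsilon})$. Since $b$ is invertible modulo $dc_0$, this applies to each residue class $a\bmod b$. Hence, for $Y\le3X/(c_0qb)$,
\[
\sum_{\substack{a\le Y\\(a,b)=1}}\kappa_{c_0}(qab)\,e\Bigl(-\frac{4d\,\overline{c_0qa}}b\Bigr)=\frac{\mu(b)}b\,\m(c_0)Y+O\Bigl(c_0^{1/2}\,b\Bigl(1+\frac Yb\Bigr)^{1/2}(dc_0)^{3/16}d^\epsilon\Bigr).
\]
The main term comes from the principal character and a Ramanujan sum. In the error term,
\[
c_0^{1/2}b(1+Y/b)^{1/2}\ll P+(X/P)^{1/2}\ll Pd^{1/4}.
\]
We insert $w$ by partial summation. Summing over $q$, over $b\le P/c_0$ and over $c_0$, the errors amount to $O(P^3d^{7/16+\epsilon})$. This is $O(XP^{-1/2}d^\epsilon)$ because $P\le d^{1/8}$. The main terms add up to
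\[
\int_0^\infty w(c)\,dc\ \sum_{q\in\Q}\frac1q\sum_{\substack{b\le P\\(b,Md)=1}}\frac{\mu(b)}{b^2}\sum_{c_0\le P/b}\frac{\m(c_0)}{c_0}.
\]
By Lemma~\ref{lem:vanish} the innermost sum equals minus its tail. By \eqref{eq:rankin} the tail is $O((b/P)^{1/2}d^\epsilon)$. So the main terms are also $O(XP^{-1/2}d^\epsilon)$. \qed

\section{A variation on the method of Poincar\'e series.}\label{sec:poincare}
In this section $d\ge1$ is arbitrary and $X$ is a free parameter. Let $V$ lie in a fixed bounded subset of $C_c^\infty([-1,1])$, let $N_0\ge0$, and put
\begin{equation}\label{eq:smooth}
\Sm=\sum_{n\in\Z}\lambda_f(n^2+d)\,V\Bigl(\frac{n-N_0}H\Bigr),\qquad L=\sqrt{N_0^2+d}.
\end{equation}

\begin{proposition}\label{prop:poincare}
Let $1\le H\le L/5$ and $1\le X\le H^2$. There is a function $w\in C^2(0,\infty)$, vanishing on $[3X,\infty)$ and satisfying
\begin{equation}\label{eq:w}
c^jw^{(j)}(c)\ll\min\bigl(H/L,\sqrt{c/d}\bigr)\qquad(j\le2),
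\end{equation}
with the following property. If $q=1$ or $q$ is a prime not dividing $M$, then
\[
|\Sm|^2\ll\frac{qHL^2}X\Bigl(1+\re\sum_{c\equiv0\ (Mq)}\frac{K(c)}c\,w(c)\Bigr).
\]
In particular the expression in parentheses is nonnegative.
\end{proposition}

\subsection{Automorphic forms on the group.}
Let $G=SL_2(\R)$. Its double cover $\widetilde G$ consists of the matrices $\left(\begin{smallmatrix}\alpha&\beta\\c&\delta\end{smallmatrix}\right)$ together with a branch of $\sqrt{cz+\delta}$ on the upper half-plane. We lift matrices by the principal branch, and we put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\bar n(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
In the coordinates $n(x)a(y)\bar n(t)$ the Haar measure is $y^{-2}dx\,dy\,dt$. Let $\D_1$ and $\D_2$ be the derivatives at $0$ of right translation by $a(e^s)$ and by $\bar n(t)$. Let $\widetilde\Gamma_q$ be the inverse image of $\Gamma_0(Mq)$ in $\widetilde G$. Unless otherwise stated, norms are taken in $L^2(\Gamma_0(M)\backslash G)$.

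Let $\pi$ be the space of smooth vectors in the representation of $G$ generated by $f$, and let $\Lambda$ be its Laplace eigenvalue. We use the following standard properties of the Kirillov model $\varphi\mapsto W_\varphi$ (see \cite[\S2]{BH} and \cite[\S2]{TT}).
\begin{itemize}
\item The norm $\|\varphi\|^2$ is a constant multiple of $\int_{\R^\times}|W_\varphi(u)|^2du/|u|$.
\item Every $W\in C_c^\infty(0,\infty)$ equals $W_\varphi$ for some $\varphi\in\pi$. We have $\D_1W=uW'$ and $\D_2W=\frac i{2\pi}(uW''+\Lambda W/u)$.
\item For $\sigma\in SL_2(\Z)$ there are coefficients $\lambda_\sigma(m)$, independent of $\varphi$, with
\[
\varphi(\sigma n(x)a(y))=\sum_{0\ne m\in M^{-1}\Z}\frac{\lambda_\sigma(m)}{|m|^{1/2}}W_\varphi(my)e(mx),\qquad\sum_{|m|\le Y}|\lambda_\sigma(m)|^2\ll Y .
\]
For $\sigma=1$ they are supported on the integers and equal $\lambda_f(m)$ for $m\ge1$.
\end{itemize}

The Weil representation $\omega$ of $\widetilde G$ on Schwartz functions satisfies
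\[
\omega(n(x)a(y))\phi(t)=y^{1/4}e(xt^2)\phi(y^{1/2}t),\qquad\D_1\phi=\tfrac12t\phi'+\tfrac14\phi,\qquad\D_2\phi=\tfrac i{8\pi}\phi''.
\]
The function $\Theta_\phi(g)=\sum_{n\in\Z}\omega(g)\phi(n)$ transforms under $\Gamma_0(4)$ with the theta multiplier. Therefore $\Phi=\varphi\overline{\Theta_\phi}$ satisfies $\Phi(\gamma g)=\nu(\gamma)\Phi(g)$ for a character $\nu$ of $\widetilde\Gamma_1$, which on principal lifts is given by
\[
\overline{\nu(\gamma)}=\overline{\psi(\delta)}\leg c\delta\bar\varepsilon_\delta .
\]

\begin{lemma}\label{lem:product}
Let $\phi(t)=\phi_0(t-t_0)$, with $\phi_0$ in a bounded set of Schwartz functions. Then $\|\varphi\overline{\Theta_\phi}\|\ll\|\varphi\|$, uniformly for $\varphi\in\pi$ and $t_0\in\R$.
\end{lemma}

\begin{proof}
We cover $\Gamma_0(M)\backslash G$ by finitely many sets of elements $\sigma n(x)a(y)k$, where $\sigma\in SL_2(\Z)$ is fixed, $0\le x\le M$, $y\ge\frac12$ and $k\in SO(2)$. By Poisson summation, the inverse image of $SL_2(\Z)$ preserves the span of the two functionals ``sum over $\Z$'' and ``sum over $\Z+\frac12$''. The operator $\omega(k)$ conjugates a translation into a translation times a modulation. Hence $|\omega(k)\phi(t)|=|\omega(k)\phi_0(t-t_1)|$ for some real $t_1$ (compare \cite{Ma}). The functions $\omega(k)\phi_0$ form a bounded set, and so
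\[
\Theta_\phi(\sigma n(x)a(y)k)\ll y^{1/4}\sum_{n\in\frac12\Z}\bigl(1+|n\sqrt y-t_1|\bigr)^{-2}\ll y^{1/4}.
\]
Fix $k$, and let $W$ be the Kirillov function of the translate of $\varphi$ by $k$. By Parseval's identity,
\begin{align*}
\int_{1/2}^\infty\int_0^M|\varphi(\sigma n(x)a(y)k)|^2\,y^{1/2}\,\frac{dx\,dy}{y^2}
&\ll\int_{\R^\times}\frac{|W(u)|^2}{|u|^{3/2}}\sum_{|m|\le2|u|}\frac{|\lambda_\sigma(m)|^2}{|m|^{1/2}}\,du\\
&\ll\int_{\R^\times}|W(u)|^2\frac{du}{|u|}\ll\|\varphi\|^2 .
\end{align*}
It remains to integrate over $k$.
\end{proof}

\subsection{Choice of the vectors.}
Put $T=L/H\ge5$, $y_0=H^{-2}$ and $t_0=N_0/H\le T$. Fix $W_0\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$. We take $\Phi=\varphi\overline{\Theta_\phi}$ with
\[
W_\varphi(u)=u^{1/2}W_0\Bigl(\frac{u-T^2}T\Bigr),\qquad\phi(t)=\overline{V(t-t_0)}.
\]
If $|n-N_0|\le H$, then $|(n^2+d)y_0-T^2|\le2t_0+1\le3T$. Multiplying the two Fourier expansions therefore gives
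\begin{equation}\label{eq:coefficient}
\int_0^1\Phi(n(x)a(y_0))e(-dx)\,dx=H^{-3/2}\Sm .
\end{equation}

On the support of $W_\varphi$ we have $u\asymp T^2$. So the operators $T^{-1}\D_1$ and $\D_2$ preserve the shape of $W_\varphi$: they replace $W_0$ by another function in a bounded subset of $C_c^\infty([-4,4])$. Every function of this shape corresponds to a vector of norm $O(T^{1/2})$. Since $t_0\le T$, the same operators preserve the shape of $\phi$. The Leibniz rule and Lemma~\ref{lem:product} give, for fixed $i$ and $j$,
\begin{equation}\label{eq:sobolev}
\|\D_2^j\D_1^i\Phi\|\ll T^{i+1/2}.
\end{equation}

\subsection{Setting up the Poincar\'e series.}
There are real functions $h_0,h_1\in C_c^8(-1,1)$ such that $g(0)=\int gh_0+\int g^{(10)}h_1$ for every smooth $g$. Indeed, let $h_1(s)$ be $\max(s,0)^9/9!$ times a smooth cutoff equal to $1$ near $0$, and let $h_0$ be the Dirac mass minus $h_1^{(10)}$.

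Put $U=H^2/X\ge1$. For $i,j\in\{0,1\}$ let $\Phi_{ij}=(\D_2/U)^{10j}(\D_1/T)^{10i}\Phi$. Then $\|\Phi_{ij}\|^2\ll T$ by \eqref{eq:sobolev}, and
\[
\Phi(g)=\sum_{i,j}\iint\Phi_{ij}\bigl(g\,a(e^{s/T})\,\bar n(t/U)\bigr)h_i(s)h_j(t)\,ds\,dt .
\]
Define a compactly supported function on $n(\Z)\backslash\widetilde G$ by
\[
\Omega_{ij}(n(x)a(y)\bar n(t))=TUy\,h_i\bigl(T\log(y/y_0)\bigr)h_j(Ut)\,e(dx),
\]
and by zero outside the set of these products. Let
\[
\mathcal P_{ij}(g)=\sum_{\gamma\in n(\Z)\backslash\widetilde\Gamma_q}\overline{\nu(\gamma)}\,\Omega_{ij}(\gamma g).
\]
By \eqref{eq:coefficient} and unfolding, $H^{-3/2}\Sm=\sum_{i,j}\int_{\widetilde\Gamma_q\backslash\widetilde G}\Phi_{ij}\overline{\mathcal P_{ij}}$. The index of $\widetilde\Gamma_q$ in $\widetilde\Gamma_1$ is at most $q+1$. Cauchy's inequality now gives
\begin{equation}\label{eq:cauchy}
|\Sm|^2\ll qH^3T\sum_{i,j}\int_{\widetilde\Gamma_q\backslash\widetilde G}|\mathcal P_{ij}|^2 .
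\end{equation}

\subsection{The norm of the Poincar\'e series.}
Unfolding once more,
\[
\int_{\widetilde\Gamma_q\backslash\widetilde G}|\mathcal P_{ij}|^2=\sum_{\gamma\in n(\Z)\backslash\widetilde\Gamma_q}\overline{\nu(\gamma)}\int_{n(\Z)\backslash\widetilde G}\Omega_{ij}(\gamma g)\overline{\Omega_{ij}(g)}\,dg .
\]
Among the terms with $c=0$ only the identity contributes, and it gives $O(TUy_0)=O(T/X)$. The map $\gamma\mapsto\gamma^{-1}$ shows that the sum over $c<0$ is the conjugate of the sum over $c>0$.

Let $c>0$ and $g=n(x)a(y)\bar n(t)$. Then $\Omega_{ij}(\gamma g)=0$ unless $u=cx+\delta$ is positive and $\gamma$ is the principal lift. In that case
\[
\gamma g=n\Bigl(\frac\alpha c-\frac1{cu}\Bigr)\,a\Bigl(\frac y{u^2}\Bigr)\,\bar n\Bigl(t+\frac{cy}u\Bigr).
\]
We sum over $\delta$ in each class modulo $c$ and substitute $x=(u-\delta)/c$. Since $\alpha\equiv\bar\delta\pmod c$, the terms with a given $c$ contribute $(T/X)\,K(c)c^{-1}w_{ij}(c)$, where
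\begin{multline*}
w_{ij}(c)=\int_0^\infty e\Bigl(-\frac{d(u-1)^2}{cu}\Bigr)\\
\times\iint e^{s/T}h_i(s)h_i(s-2T\log u)\,h_j(t)h_j\Bigl(t+\frac{ce^{s/T}}{uX}\Bigr)ds\,dt\ \frac{du}{u^2}.
\end{multline*}
The integrand vanishes unless $|\log u|\le1/T$ and $c\le2e^{2/T}X<3X$. The substitution $r=T(u^{1/2}-u^{-1/2})$ gives
\[
w_{ij}(c)=\frac1T\int e(-\mu r^2)\,J(r,c/X)\,dr,\qquad\mu=\frac d{cT^2},
\]
where $J$ is supported in $|r|\le2$ and has bounded derivatives up to order $8$.

If $\mu\le1$, differentiating under the integral sign shows that $c^lw_{ij}^{(l)}(c)\ll1/T$ for $l\le2$. If $\mu\ge1$, Parseval's identity in the variable $r$ gives
\[
w_{ij}(c)=\frac{e(-1/8)}{T\sqrt{2\mu}}\int\widehat J(\xi,c/X)\,e\Bigl(\frac{\xi^2}{4\mu}\Bigr)d\xi .
\]
Here $\widehat J$ and its first two derivatives in the second variable are $\ll(1+|\xi|)^{-6}$. Hence $c^lw_{ij}^{(l)}(c)\ll1/(T\sqrt\mu)=\sqrt{c/d}$ for $l\le2$. Thus $w_{ij}$ satisfies \eqref{eq:w}, and it does not depend on $q$.

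We insert this in \eqref{eq:cauchy} and note that $H^3T^2=HL^2$. Proposition~\ref{prop:poincare} follows, with $w$ a constant multiple of $\sum_{i,j}w_{ij}$. \qed

\section{Proof of Theorem~\ref{th:main}.}\label{sec:proof}
We shall use the bound $|\lambda_f(n)|\le\tau(n)n^{7/64}$ of Kim and Sarnak \cite{KS}. It implies \eqref{eq:main} when $d$ is bounded, so we assume that $d$ is large.

\subsection{Reduction to a smooth version.}\label{sec:smooth}
Take a smooth partition of unity on the interior of $I$ which is dyadic in the distance to the endpoints. Apart from $O(1)$ terms near the endpoints, it splits the sum over $I$ into $O(\log2N)$ sums $\Sm$ of the form \eqref{eq:smooth}, with $N_0\in I$ and $1\le H\le\frac15\operatorname{dist}(N_0,\partial I)$. In particular
\[
H\le|I|,\qquad H\le N_0/5\le L/5,\qquad L\le N+\sqrt d .
\]
The terms near the endpoints and the sums with $H\le d^{5/16}$ contribute
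\[
\ll d^{5/16}(N^2+d)^{7/64}N^\epsilon\ll d^{27/64}(1+N/\sqrt d)N^\epsilon .
\]
This is acceptable, since $|I|^{1/2}d^{7/32}\ge d^{7/16}$.

\subsection{Averaging over the level.}
Let $H>d^{5/16}$. We choose
\[
P=\min\bigl(d^{1/8},H^{2/3}d^{-1/6}\bigr),\qquad X=P^3d^{1/2}.
\]
Then \eqref{eq:PX} holds and $X\le H^2$. Also $P\ge d^{1/24}$, so that $|\Q|\gg P/\log P$.

Apply Proposition~\ref{prop:poincare} to each $q\in\Q$. By nonnegativity we may replace the factor $q$ by $2P$ before averaging over $q$. By \eqref{eq:w}, the function $\sqrt{d/c}\,w(c)$ satisfies the hypotheses of Proposition~\ref{prop:key}. We obtain
\[
|\Sm|^2\ll\frac{PHL^2}X\Bigl(1+\frac{XP^{-1/2}d^\epsilon}{|\Q|\sqrt d}\Bigr)\ll\frac{HL^2}X\bigl(P+P^{5/2}\bigr)d^\epsilon\ll\frac{HL^2}{\sqrt{dP}}\,d^\epsilon .
\]

\subsection{End of the proof.}
With our choice of $P$, the last estimate reads
\[
\Sm\ll\frac L{\sqrt d}\bigl(H^{1/2}d^{7/32}+H^{1/3}d^{7/24}\bigr)d^\epsilon .
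\]
We have $H\le|I|$, and $|I|^{1/3}d^{7/24}\le|I|^{1/2}d^{7/32}$ because $|I|\ge d^{7/16}$. Summing over the partition of unity gives \eqref{eq:main}. \qed

\section{Proof of Theorem~\ref{th:long} and of the Corollary.}\label{sec:long}

\subsection{Long sums.}
When $\psi$ is trivial, $e(2d/c)K(c)$ is the Kloosterman sum with indices $(d,d)$ for the conjugate of the theta multiplier on $\Gamma_0(M)$, which has weight $-\frac12$. Sun \cite[Theorem~1.3 and the remark after it]{Su} proved that
\[
\sum_{\substack{c\le x\\M\mid c}}\frac{e(2d/c)K(c)}c=\sum_j\tau_j\frac{x^{2s_j-1}}{2s_j-1}+O\bigl((d^{1/2}+x^{1/6})(dx)^\epsilon\bigr).
\]
Here $j$ runs over the finitely many eigenforms with eigenvalue $s_j(1-s_j)<\frac14$. In terms of their Fourier coefficients, $\tau_j\ll|\rho_j(d)|^2d^{2-2s_j}$, and $\tau_j=0$ if $s_j=\frac34$. The other eigenforms satisfy $2s_j-1\le\frac7{64}$, by the Shimura correspondence and \cite{KS}; see \cite[\S3.1]{Su}. They also satisfy the standard bound $|\rho_j(d)|^2\ll d^{-1/2+\epsilon}$; see \cite[\S1.3]{TT}. For $x\ge d$ the left-hand side is therefore
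\begin{equation}\label{eq:sun}
\ll\bigl(x^{1/6}+d^{1/2}(x/d)^{7/64}\bigr)x^\epsilon .
\end{equation}

We decompose the sum over $I$ as in \S\ref{sec:smooth}; now $L\ll N$. By Deligne's bound, the terms near the endpoints and the sums with $H\le N^{2/3}$ contribute $O(N^{2/3+\epsilon})$. For $H>N^{2/3}$ we use Proposition~\ref{prop:poincare} with $q=1$ and $X=H^2\le N^2$. The moduli $c\le d$ contribute $\ll(H/L)d^{1/2+\epsilon}$ to the sum over $c$, by \eqref{eq:Kweil}. On $[d,\infty)$ the function $e(-2d/c)w(c)$ has total variation $\ll(H/L)N^\epsilon$. Partial summation and \eqref{eq:sun} give
\[
|\Sm|^2\ll\frac{L^2}H+L\bigl(N^{1/3}+d^{1/2}(N^2/d)^{7/64}\bigr)N^\epsilon\ll\bigl(N^{4/3}+N^{39/32}d^{25/64}\bigr)N^\epsilon .
\]
This proves Theorem~\ref{th:long}. \qed

\subsection{The full range.}
We compare the bounds for $I=(N,2N)$ with $N$, ignoring factors $N^\epsilon$.
\begin{itemize}
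\item If $d^{1/2-\eta'}\le N\le d^{1/2}$, Theorem~\ref{th:main} saves $(N/d^{7/16})^{1/2}\ge N^{1/16-\eta'}$.
\item If $d^{1/2}\le N\le d^{17/32}$, it saves $d^{9/32}N^{-1/2}\ge N^{1/34}$.
\item If $N\ge d^{17/32}$, Theorem~\ref{th:long} saves $\min\bigl(N^{1/3},(N^2/d)^{25/128}\bigr)\ge N^{1/44}$.
\end{itemize}
This proves the Corollary. \qed

\end{document}
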